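\documentclass[10pt,twoside]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Si}{\Sigma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}
\title{Bounding the $\tau$-invariant of satellite knots without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Alexander grading $A$ of a knot $K \subset S^{3}$ filters the complex $\widehat{CF}(S^{3})$, whose homology is one dimensional, \cite{Knot}. Coefficients may be taken in either $\Q$ or $\Z/2$.

\begin{defn}[\cite{OSTa}]
$\tau(K)$ is the least $s$ for which the subcomplex $\{A \leq s\}$ contains a cycle generating $\widehat{HF}(S^{3})$.
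\end{defn}

This number is independent of the orientation of $K$, and changes sign when $K$ is replaced by its mirror $\overline{K}$.

Let $P \subset S^{1} \times D^{2}$ be a knot meeting a meridian disc transversely in $n_{+}$ positive and $n_{-}$ negative points, oriented so that $l = n_{+} - n_{-} \geq 0$. Any such disc is allowed, including one which minimizes $n_{+}$. Write $S_{r} = S_{r}(C,P)$ for the $r$-twisted satellite with companion $C$. We also regard $P$ as a knot in $S^{3}$, through the standard embedding of the solid torus, and put
$$
D(S_{r}) = \tau(S_{r}) - \Big( \tau(P) + l\,\tau(C) + \frac{l(l-1)}{2}\,r \Big).
$$
L. Roberts, \cite{Rob1}, proved that $|D(S_{r})|$ is at most $n_{+} + l$ when $l > 0$, and at most $n_{+} + 1$ when $l = 0$. We give a short proof of this theorem which also lowers the constants.

\begin{prop}\label{prop:main}
For all $C$, $P$ and $r$,
$$
|D(S_{r})| \leq n_{+} - 1 \quad \text{if } l > 0, \hspace{.6in} |D(S_{r})| \leq n_{+} \quad \text{if } l = 0.
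$$
\end{prop}

When $r$ is not close to $2\tau(C)$, one side of the estimate can be made independent of $n_{+}$. Roberts obtained the following for $r \neq 0$, with $l+1$ in place of $l$.

\begin{prop}\label{prop:range}
For all $C$ and $P$,
$$
D(S_{r}) \geq -l \quad \text{if } r < 2\tau(C) - 1, \hspace{.6in} D(S_{r}) \leq l \quad \text{if } r > 2\tau(C) + 1.
$$
\end{prop}

Together these contain both propositions in the introduction of \cite{Rob1}. The proof there is four dimensional. It uses the description of $\tau$ by cobordism maps, the integer surgery formula, the composition and K\"unneth laws for those maps, and twisting inequalities from a second paper, \cite{Rob2}, which extend work of C. Van Cott, \cite{VanC}. Part of that argument can now be replaced by the relative adjunction inequality of M. Hedden and K. Raoux, \cite{HeRa}, but this too rests on cobordism maps.

None of these tools is needed below. We work in a single chain complex, that of the link $L$ formed by $n_{+} + n_{-}$ parallel copies of $C$. Band moves give $\tau(S_{r}) \leq \tau(P) + \tau(L)$. The complex of $L$ has a filtration for each component, and each filtration by itself computes $\tau(C)$. Since any two components cobound an annulus, these filtrations agree, up to sign, to within $1$. Both propositions then follow by linear algebra.

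The closest precedent for this method is Hedden's comparison of two filtrations on one Heegaard diagram, which gave

\begin{thm}[Theorem 1.2, \cite{Hed1}]\label{thm:hedden}
The $(l,lr+1)$-cable of $C$ satisfies
$$
0 \leq \tau(C_{l,lr+1}) - l\,\tau(C) - \frac{l(l-1)}{2}\,r \leq l - 1.
$$
\end{thm}

Bounds like those of Proposition \ref{prop:main} can be deduced from this theorem, because satellite operators of equal winding number are a bounded distance apart in the slice genus metric, as T. Cochran and S. Harvey showed, \cite{CoHa}. We do not assume Theorem \ref{thm:hedden}; it is recovered in Section \ref{sec:special}. Exact formulas are known for many particular patterns, among them Whitehead doubles, \cite{Hed2}, cables, \cite{Hom}, Mazur patterns, \cite{Lev}, \cite{PaXi}, and braids, \cite{Eld}.

\section{Requisite Link Floer Results}

We recall the construction in \cite{Link}. A diagram for an oriented link $L = L_{1} \cup \dots \cup L_{n}$ is a Heegaard diagram of $S^{3}$ in which the $\al$-curves cut the surface $\Si$ into $n$ planar pieces, as do the $\be$-curves, with basepoints $w_{i}, z_{i}$ in the $i$th piece of each decomposition. To obtain $L_{i}$, join $w_{i}$ to $z_{i}$ by an arc missing the $\al$-curves and by an arc missing the $\be$-curves, and push these into the respective handlebodies. Interchanging $w_{i}$ and $z_{i}$ reverses $L_{i}$. The diagram is admissible if every non-zero periodic domain with multiplicity zero at all the $w_{i}$ takes both signs.

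An admissible diagram gives a complex $\widehat{CFL}(L)$. A generator $\x$ has one coordinate on each $\al$-curve and on each $\be$-curve, and the differential counts discs missing all the $w_{i}$. There are Alexander gradings $A_{i}(\x) \in \Z + \frac{1}{2}\lk(L_{i}, L \setminus L_{i})$, with
\begin{equation}\label{eq:alex}
A_{i}(\x) - A_{i}(\y) = n_{z_{i}}(\phi) - n_{w_{i}}(\phi)
\end{equation}
for any domain $\phi$ from $\x$ to $\y$. The differential increases no $A_{i}$, and the multi-filtered homotopy type is an invariant of $L$. The homology of the associated graded complex is $\widehat{HFL}(L)$. The total homology is that of an $(n-1)$-torus, placed in degrees $1-n, \dots, 0$. Let $\theta$ generate it in degree $0$.

\begin{defn}[\cite{Cav}]
A subcomplex \emph{carries $\theta$} if it contains a cycle representing $\theta$. The invariant $\tau(L)$ is the least $s$ for which $\{A_{1} + \dots + A_{n} \leq s\}$ carries $\theta$.
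\end{defn}

Here braces denote the span of the generators satisfying the condition. We use four general properties of the theory.

\begin{thm}\label{thm:facts}
Let $L$ and $L'$ be oriented links in $S^{3}$.
\begin{enumerate}
\item The set of Alexander multi-gradings in which $\widehat{HFL}(L;\Z/2)$ is non-zero is symmetric about the origin.
\item If $L'$ is a sublink of $L$, the least $s$ for which $\{\sum_{L_{i} \subset L'} A_{i} \leq s\} \subset \widehat{CFL}(L)$ carries $\theta$ is $\tau(L') + \frac{1}{2}\lk(L', L \setminus L')$.
\item For a split union, $\tau(L \sqcup L') = \tau(L) + \tau(L')$.
\item If $L'$ results from merging two components of $L$ by an oriented band move, then $\tau(L) - 1 \leq \tau(L') \leq \tau(L)$.
\end{enumerate}
\end{thm}

Item (1) is in Section 8 of \cite{Link}. Item (2) is the effect on $\theta$ of forgetting components, as in Section 7 of \cite{Link}; the grading shift is recorded in Section 3.7 of \cite{MaOz}. Items (3) and (4) are from \cite{Cav}, which builds on \cite{Sark}, and appear in this form in Section 2.1 of \cite{CaCo}.

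{\bf Coefficients.} These sources work over $\Z/2$, while \cite{Rob1} works over $\Q$, so we explain why (2)--(4) hold over $\Q$ as well. Orient the moduli spaces as in \cite{AbMa}, where Heegaard moves and the stabilization adding a $w$-basepoint are treated over $\Z$. The $z$-basepoints do not enter the differential, and the gradings of generators do not involve the coefficients. A stabilization replaces the complex by the sum of itself and a copy one degree lower, which has no homology in degree $0$. So, with or without a new $z$-basepoint, it does not change which levels carry $\theta$. In particular, $\tau(L)$ can be read from a grid diagram, as in \cite{MOS}.

For (2), erasing the $z$-basepoints of $L \setminus L'$ leaves, up to Heegaard moves, a stabilized diagram of $L'$. For (3), join two diagrams by a tube between regions containing $w$-basepoints, and add an $\al$-curve and a $\be$-curve around the tube, meeting twice. The complex is then the stabilized tensor product. For (4), present the band on a grid as an exchange of two $z$-basepoints in a $2 \times 2$ block, \cite{Sark}. The complex is unchanged, and the total Alexander grading of each generator drops by $0$ or $1$.

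{\bf The reduced complex.} Over a field we may cancel all components of the differential which preserve every $A_{i}$. This gives a filtered homotopy equivalent complex $E(L)$ whose underlying graded vector space is $\widehat{HFL}(L)$. The equivalences increase no $A_{i}$, so the definition of $\tau(L)$ and item (2) apply equally to $E(L)$. By a generator of $E(L)$ we mean an element of a fixed homogeneous basis.

\section{Analyzing parallel copies of the companion}

From now on, $L = L_{1} \cup \dots \cup L_{n}$ consists of $n = n_{+} + n_{-} \geq 1$ parallel copies of $C$, taken with framing $r$. Of these, $n_{+}$ are oriented like $C$ and $n_{-} \leq n_{+}$ are reversed. We set $e_{i} = 1$ or $e_{i} = -1$ accordingly, and call the index $i$ positive or negative. Write $t = \tau(C)$. This section proves

\begin{prop}\label{prop:link}
Let $D(L) = \tau(L) - l\,t - \frac{l(l-1)}{2}\,r$. Then
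$$
D(L) \leq \max(n_{+} - 1,\, n_{-}) \quad \text{for all } r, \hspace{.5in} D(L) \leq l \quad \text{for } r > 2t + 1.
$$
\end{prop}

The geometric input is the next lemma. It is an instance of the relation between link Floer homology and the Thurston norm, \cite{Thur}, but has a direct proof.

\begin{lemma}\label{lem:annulus}
Every generator of $E(L)$ satisfies $|e_{i}A_{i} - e_{j}A_{j}| \leq 1$ for all $i$ and $j$.
\end{lemma}

{\bf Proof:} By the universal coefficient theorem we may work over $\Z/2$. An isotopy of the normal disc of $C$ permutes the copies arbitrarily, so we may also take $(i,j) = (1,2)$.

Attach tunnels to $C$ until the complement of a regular neighborhood is a handlebody, and let $\Si$ be its boundary. Take $\al$-curves for this handlebody. As $\be$-curves take a meridian $\mu$ of $C$ and the meridians of the tunnels. An $r$-framed longitude of $C$ can be drawn on $\Si$ so that it crosses $\mu$ once, away from the $\al$-curves, and misses the other $\be$-curves. Let $\lambda_{1}, \dots, \lambda_{n}$ be consecutive close parallel copies of it, all oriented like $C$. Divide $\lambda_{i}$ into a short arc $a_{i}$, which crosses $\mu$ and misses the $\al$-curves, and the remaining arc $b_{i}$. Label the two division points $w_{i}, z_{i}$, in the order dictated by $e_{i}$.

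For each $i \geq 2$, take thin disc neighborhoods $N(a_{i})$ and $N(b_{i})$, and add $\partial N(a_{i})$ to the $\al$-curves and $\partial N(b_{i})$ to the $\be$-curves. Each $a_{i}$ still misses every $\al$-curve, each $b_{i}$ misses every $\be$-curve, and we have a diagram for $L$. The periodic domains with multiplicity zero at the $w_{i}$ are spanned by the $N(a_{i}) - N(b_{i})$. These have disjoint supports and each takes both signs, so the diagram is admissible.

Let $R \subset \Si$ be the thin annulus between $\lambda_{1}$ and $\lambda_{2}$, and let $q(\x)$ be the number of coordinates of $\x$ lying in $R$. The only $\be$-curves meeting $R$ are $\mu$ and $\partial N(b_{2})$, so $0 \leq q(\x) \leq 2$.

Any two generators $\x, \y$ are joined by a domain $\phi$, since $H_{1}(S^{3}) = 0$. Let $\gamma$ be the part of $\partial\phi$ on the $\al$-curves, a $1$-chain from $\x$ to $\y$. Along $b_{i}$ the multiplicity of $\phi$ changes only on crossing $\gamma$, and $\gamma$ misses $a_{i}$. Thus \eqref{eq:alex} gives
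$$
e_{i}\big(A_{i}(\x) - A_{i}(\y)\big) = \pm\, \gamma \cdot \lambda_{i},
$$
with a sign independent of $i$. For $f = e_{1}A_{1} - e_{2}A_{2}$ it follows that
$$
|f(\x) - f(\y)| = |\gamma \cdot \partial R| = |q(\x) - q(\y)| \leq 2.
$$
So the values of $f$ on $\widehat{HFL}(L)$ lie in an interval of length $2$. They are symmetric about $0$ by Theorem \ref{thm:facts}(1), and hence lie in $[-1,1]$. $\Diamond$

{\bf Proof of Proposition \ref{prop:link}:} We work in $E = E(L)$, numbering the components so that $e_{1} = 1$.

{\bf I.} We first shift the gradings. Since $\lk(L_{i},L_{j}) = e_{i}e_{j}r$, we have $\lk(L_{i}, L \setminus L_{i}) = (e_{i}l - 1)r$. Put
$$
h_{i} = e_{i}A_{i} - \frac{l-1}{2}\,r, \hspace{.5in} h = \sum_{i} e_{i}h_{i} = \sum_{i} A_{i} - \frac{l(l-1)}{2}\,r.
$$
The $h_{i}$ are integers, and by Lemma \ref{lem:annulus} every generator has
\begin{equation}\label{eq:close}
|h_{i} - h_{j}| \leq 1 \quad \text{for all } i, j.
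\end{equation}
Each $L_{i}$ is $C$ or its reverse, so Theorem \ref{thm:facts}(2), applied to single components, says that
\begin{equation}\label{eq:carry}
\{h_{i} \leq t\} \text{ for positive } i \quad \text{and} \quad \{h_{j} \geq r - t\} \text{ for negative } j \quad \text{each carry } \theta.
\end{equation}
To prove $D(L) \leq c$ we must show that $\{h \leq l\,t + c\}$ carries $\theta$.

{\bf II.} Take a generator with $h_{1} \leq t$, and write
$$
h = l\,h_{1} + \sum_{i \geq 2} e_{i}(h_{i} - h_{1}).
$$
By \eqref{eq:close}, the differences $h_{i} - h_{1}$ either all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. The sum is at most $n_{+} - 1$ in the first case and at most $n_{-}$ in the second. As $l \geq 0$,
$$
\{h_{1} \leq t\} \subset \{h \leq l\,t + \max(n_{+} - 1,\, n_{-})\}.
$$
The left side carries $\theta$, which proves the first inequality.

{\bf III.} For an integer $k$, let
$$
X_{k} = \{h_{i} \leq k \text{ for all positive } i\}, \hspace{.4in} Y_{k} = \{h_{j} \geq k \text{ for all negative } j\}.
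$$
Both are defined by upper bounds on Alexander gradings, so they are subcomplexes. We claim that \emph{if $X_{k}$ and $Y_{k}$ both carry $\theta$, then so does $\{h \leq l\,k\}$.}

A generator in neither would have $h_{i} \geq k+1$ and $h_{j} \leq k-1$ for some $i$ and $j$, contrary to \eqref{eq:close}. Hence $E = X_{k} + Y_{k}$. If cycles $x \in X_{k}$ and $y \in Y_{k}$ represent $\theta$, we can therefore write $x - y = \partial(u + v)$ with $u \in X_{k}$ and $v \in Y_{k}$. Then
$$
x - \partial u = y + \partial v
$$
represents $\theta$ and lies in $X_{k} \cap Y_{k}$, where $h \leq n_{+}k - n_{-}k = l\,k$. This proves the claim.

{\bf IV.} By \eqref{eq:close}, $X_{t+1}$ contains $\{h_{1} \leq t\}$, so it carries $\theta$ by \eqref{eq:carry}. Likewise $Y_{k}$ carries $\theta$ whenever $k < r - t$: it contains $\{h_{j} \geq r - t\}$ for any negative $j$, and is all of $E$ if there is no such $j$. When $r > 2t + 1$ we may thus apply {\bf III} with $k = t+1$, and obtain $D(L) \leq l$. $\Diamond$

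\section{Returning to the satellite}

It remains to compare $S_{r}$ with $L$. Band moves of the following kind are standard; compare \cite{VanC}, \cite{Rob2}, \cite{CoHa}. What matters here is that every band is a merge, so that no error term appears.

\begin{lemma}\label{lem:bands}
$\tau(S_{r}) \leq \tau(P) + \tau(L)$. Equivalently, $D(S_{r}) \leq D(L)$.
\end{lemma}

{\bf Proof:} Cutting along the meridian disc turns $P$ into a tangle $T$ with $n$ endpoints at the top and $n$ at the bottom. The satellite is obtained from $L$ by substituting $T$ for $n$ parallel vertical segments, lying on $L_{1}, \dots, L_{n}$ from left to right. The knot $P \subset S^{3}$ is the closure of $T$ by $n$ nested arcs drawn on its right.

Place this closure in a small ball to the left of the segments, forming $P \sqcup L$. The $i$th closing arc, counted from the outside, runs opposite to the segment of $L_{i}$. Join the outermost arc to $L_{1}$ by a flat band. Through the gap this opens, join the next arc to $L_{2}$, and so on. After these $n$ oriented band moves the strands of $L$ detour through $T$, and straightening the detour gives $S_{r}$. The $i$th band joins the so far untouched $L_{i}$ to a different component. By Theorem \ref{thm:facts}(4) and (3),
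$$
\tau(S_{r}) \leq \tau(P \sqcup L) = \tau(P) + \tau(L). \quad \Diamond
$$

{\bf Proof of Propositions \ref{prop:main} and \ref{prop:range}:} If $P$ misses the disc, then $S_{r} = P$ and $l = D(S_{r}) = 0$. Otherwise Lemma \ref{lem:bands} and Proposition \ref{prop:link} give all the upper bounds, since $\max(n_{+} - 1, n_{-})$ equals $n_{+} - 1$ for $l > 0$ and $n_{+}$ for $l = 0$.

The mirror of $S_{r}(C,P)$ is $S_{-r}(\overline{C},\overline{P})$, where $\overline{P}$ is the image of $P$ under a reflection of $D^{2}$. Mirroring preserves $n_{\pm}$ and negates $D$, and $r < 2\tau(C) - 1$ is equivalent to $-r > 2\tau(\overline{C}) + 1$. The upper bounds for the mirror are therefore the required lower bounds. $\Diamond$

\section{Special Cases}\label{sec:special}

Nothing in this section is used above. In the last two subsections the coefficients are $\Z/2$, as in the results quoted there.

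\subsection{When $P$ is a cable:}
The knot $C_{l,lr+1}$ is the $r$-twisted satellite with pattern $T_{l,1}$. It is also the $(r+1)$-twisted satellite with pattern $T_{l,1-l}$. Both patterns have $n_{+} = l$, and their $\tau$-invariants are $0$ and $-\frac{(l-1)(l-2)}{2}$, by \cite{OSTa}. The upper bound of Proposition \ref{prop:main} for the first description and the lower bound for the second are exactly the two halves of Theorem \ref{thm:hedden}.

\subsection{When $P$ is a generalized Mazur pattern:}
These examples show that the constants cannot be lowered. The pattern $Q_{a,b}$, for $a \geq b \geq 1$, is unknotted in $S^{3}$ and has $n_{+} = a$ and $n_{-} = b$. Theorem 1.5 of J. Patwardhan and Z. Xiao, \cite{PaXi}, expressed with J. Hom's invariant $\varepsilon$, gives
$$
D(S_{0}) = \left\{
\begin{array}{ll}
n_{+} - 1 & \text{if } l > 0,\ \tau(C) \geq 0,\ \varepsilon(C) = -1, \\
n_{+} & \text{if } l = 0,\ \tau(C) > 0, \\
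l & \text{if } l > 0,\ \tau(C) < 0,\ \varepsilon(C) = -1.
\end{array} \right.
$$
In the last line $r = 0 > 2\tau(C) + 1$, as Proposition \ref{prop:range} requires. The three lines are realized by the $(2,3)$-cable of the left-handed trefoil, the right-handed trefoil, and the left-handed trefoil.

\subsection{When $\varepsilon(C)$ is known:}
Section 4 of \cite{Rob1} also gives the inequalities with correction terms $\mathcal{C}(K) \in \{0,1\}$. By the large surgery formula, \cite{Knot}, and the definition of $\varepsilon$, \cite{Hom}, we have $\mathcal{C}(K) = 1$ exactly when $\varepsilon(K) = 1$. Up to mirroring, the only case of those inequalities not implied by our two propositions is that $D(S_{r}) \leq \mathcal{C}(\overline{P})$ when $\mathcal{C}(\overline{C}) = 0$ and $r \geq 2\tau(C) + 1$. Our argument covers this too, if we quote Hom's cabling formula.

\begin{prop}
If $\varepsilon(C) \neq -1$ and $r \geq 2\tau(C) + 1$, then $D(S_{r}) \leq 0$.
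\end{prop}

{\bf Proof:} We may assume $p = n_{+} \geq 1$. Theorem 1 of \cite{Hom} gives $\tau(C_{p,q}) = p\,t + \frac{(p-1)(q-1)}{2}$ if $\varepsilon(C) = 1$, or if $\varepsilon(C) = 0$ and $q > 0$. The formula is trivial for $p = 1$, and $\varepsilon(C) = 0$ forces $t = 0$, so it holds here for $q = pr - 1$.

The sublink $L^{+} \subset L$ of positive components is the $(p,pr)$-cable. It is obtained from $C_{p,pr-1}$ by $p-1$ splitting bands, so $\tau(L^{+}) \leq p\,t + \frac{p(p-1)}{2}\,r$ by Theorem \ref{thm:facts}(4). Since $\lk(L^{+}, L \setminus L^{+}) = -p\,n_{-}r$, Theorem \ref{thm:facts}(2) shows that $\{\sum_{e_{i} = 1} h_{i} \leq p\,t\}$ carries $\theta$. By \eqref{eq:close} this subcomplex lies in $X_{t}$. Also $Y_{t}$ carries $\theta$ by step {\bf IV}, because $t < r - t$. Step {\bf III} now gives $D(L) \leq 0$, and Lemma \ref{lem:bands} completes the proof. $\Diamond$

\end{document}
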